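# On the Sketching Complexity of Circular Edit Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Circular Edit Distance* problem, we are given strings $X$ and $Y$ of length at most $n$ and a threshold $k$. The task is to find all rotations of $Y$ within edit distance $k$ of $X$, each with a shortest sequence of edits. A *sketch* for this problem is a short summary of a single string, computed using public randomness, such that the sketches of $X$ and $Y$ alone determine the answer.

Two neighboring problems are well understood. If only substitutions are allowed, circular sketches of $\tilde{O}(k)$ bits exist [Golan, Kociumaka, Kopelowitz, Porat, and Uznański; APPROX 2020]. If the strings are not rotated, edit distance has sketches of $k\cdot 2^{O(\sqrt{\log n\log\log n})}$ bits [Koucký and Saks; STOC 2024]. To our knowledge, no previous sketch handles edits and rotations together. We construct such a sketch with $k\cdot 2^{O(\sqrt{\log n\log\log n})}=k\cdot n^{o(1)}$ bits and with polynomial-time encoding and decoding. Since $\Omega(k\log(n/k))$ bits are necessary, this determines the sketching complexity up to a sub-polynomial factor.

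Our main tool is an *unbalanced* edit distance sketch. If two parties hold reference strings at distance at most $c$, then each party pays only for $c$ and for the distance between its own input and its own reference. A referee still recovers an optimal alignment of the two inputs.

## 1 Introduction

Many strings have no first character. Plasmids, mitochondrial genomes, and contours of planar shapes are circular, and writing them down requires cutting them at an arbitrary place. Two almost identical objects may thus be stored as strings that are far apart.

To compare such strings, one minimizes the edit distance $\mathrm{ed}(X,\mathrm{rot}^r(Y))$ over all rotations $\mathrm{rot}^r(Y)$ of $Y$. This minimum, the *cyclic edit distance*, has been studied for decades [Mae90, LMS98], and so has its pattern matching variant (see [CPR+24]). We consider the more general task of describing all good rotations.

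> **Circular Edit Distance**
>
> **Input:** non-empty strings $X$ and $Y$ of length at most $n$ over an alphabet of size $n^{O(1)}$, and an integer threshold $1\le k\le n$.
>
> **Output:** all $r\in[0..|Y|)$ with $\mathrm{ed}(X,\mathrm{rot}^r(Y))\le k$ and, for each of them, a shortest sequence of edits that transforms $X$ into $\mathrm{rot}^r(Y)$.

We study this problem in the sketching model. Alice holds $X$, Bob holds $Y$, and each of them applies the same encoder using shared random bits. A referee, who sees only the two sketches and the random bits, has to produce the output. The sketch of a string is thus computed once and can later be compared with the sketch of any other string.

The difficulty is that neither party knows how its string is rotated relative to the other. Sending an ordinary edit distance sketch of every rotation costs more than sending the string. The usual reduction, which searches for $X$ in $YY$, does not help either, because sketches for pattern matching need linear size even for exact occurrences [BJKK04]. We show that the best known bound for ordinary edit distance is nevertheless attainable.

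**Main Theorem 1.** *Circular Edit Distance admits sketches of $k\cdot 2^{O(\sqrt{\log n\log\log n})}$ bits. For every $X$ and $Y$, the entire output is correct with probability at least $1-1/n$. Encoding and decoding take $n^{O(1)}$ time.*

A short argument shows that only the sub-polynomial factor can be improved.

**Main Theorem 2.** *Let $1\le k\le n/4$. Every sketch for Circular Edit Distance with success probability at least $2/3$ has $\Omega(k\log(n/k))$ bits, even if the strings are binary and only the set of rotations has to be reported. If only the cyclic edit distance has to be reported (when it is at most $k$), then $\Omega(k)$ bits are still necessary.*

#### Sketches with Edits and Sketches with Rotations

The first edit distance sketches of size $\mathrm{poly}(k,\log n)$ are due to Belazzougui and Zhang [BZ16] and have $\tilde O(k^8)$ bits. The size was reduced to $\tilde O(k^3)$ by Jin, Nelson, and Wu [JNW21] and to $\tilde O(k^2)$ by Kociumaka, Porat, and Starikovskaya [KPS21]. Bhattacharya and Koucký [BK23] obtained the same quadratic bound from a locally consistent decomposition of strings. Koucký and Saks [KS24] then achieved a linear dependence on $k$.

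Rotations have been studied for the Hamming distance. Approximate sketches were given by Andoni, Indyk, and Krauthgamer [AIK08] and by Crouch and McGregor [CM11]. Andoni, Goldberger, McGregor, and Porat [AGMP13] designed exact sketches whose size is near-linear in $k$ plus the number of divisors of $n$. The work closest to ours is that of Golan, Kociumaka, Kopelowitz, Porat, and Uznański [GKK+20], whose $\tilde O(k)$-bit sketches recover the Hamming distance for every rotation with at most $k$ mismatches.

Main Theorem 1 is the edit distance counterpart of the latter result. A natural way to join the two lines of work would be to apply the sketch of [GKK+20] to the blocks of [BK23]. This route pays $\tilde O(k)$ bits for each of up to $k$ differing blocks, so it cannot give better than a quadratic bound.

#### A Tool: Unbalanced Sketches

An ordinary sketch requires both parties to use a threshold at least as large as the distance between their strings. In our construction, Alice and Bob each derive many strings from their inputs, and the referee has to compare all pairs. A few of Alice's strings may be far from all of Bob's, but Bob cannot afford a large threshold for all of his strings. The following theorem removes this obstacle.

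**Main Theorem 3.** *Let $1\le c\le n^{O(1)}$. There is a randomized encoder that maps a pair $(U,U')$ of non-empty strings of length $n^{O(1)}$ to a message of*
$$(c+\mathrm{ed}(U,U'))\cdot 2^{O(\sqrt{\log n\log\log n})}$$
*bits, and a decoder with the following guarantee. Given the messages of $(U,U')$ and $(V,V')$, with high probability the decoder either outputs a shortest sequence of edits transforming $U'$ into $V'$ or correctly reports that $\mathrm{ed}(U,V)>c$. Both algorithms take $n^{O(1)}$ time.*

In particular, one of the two messages may be far shorter than the sequence of edits that is recovered.

## 2 Technical Overview

We write $\tilde O(\cdot)$ to hide factors polylogarithmic in $n$, and $\hat O(\cdot)$ to hide factors of the form $2^{O(\sqrt{\log n\log\log n})}$.

### 2.1 Circular Sketches for Mismatches

We first outline a solution for the Hamming distance, in a form that we can generalize. Suppose that some rotation of $Y$ is within $k$ mismatches of $X$.

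**Agreeing on a rotation.** Each party applies a locality-sensitive hash function to all rotations of its string and selects one rotation by min-wise hashing. With constant probability, the selected rotations are at distance at most $K$, where $K$ is slightly larger than $k$. Rename them $X$ and $Y$. An ordinary sketch now reveals their mismatches.

**Recovering the other rotations.** If $X$ is also close to $\mathrm{rot}^j(Y)$, then $Y$ is within $2K$ mismatches of $\mathrm{rot}^j(Y)$. Bob can describe all such shifts $j$, with their mismatches, in $\tilde O(K)$ bits, because $O(\log n)$ of them have the same greatest common divisor as all of them [CKP19, KNW24]. The referee composes the mismatches between $X$ and $Y$ with those between $Y$ and $\mathrm{rot}^j(Y)$.

### 2.2 Circular Sketches for Edits

With insertions and deletions, a shift is no longer a single number. We restore this property by cutting both strings at all occurrences of a randomly chosen substring. Unless the strings are compressible enough to be sent in full, an optimal alignment is likely to map the resulting blocks of $X$ to those of $Y$, up to a cyclic shift of their indices. The approach above then tells the referee *which* blocks differ under each relevant shift.

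It does not tell the referee the distances between those blocks, since a composition of optimal alignments need not be optimal. To see the difficulty, let $X$ consist of $p$ slightly different copies of a string $Q$, and let $Y$ consist of $p$ slightly different copies of a string $Q'$, where $\mathrm{ed}(Q,Q')\approx k/p$. There are $p$ competing shifts, and together they involve all $p^2$ pairs of copies.

**Many shifts allow small thresholds.** In this example, the parties can afford to sketch every copy with threshold about $k/p$. In general, if there are $p$ competing shifts, the parties sample block indices at rate about $(\log n)/p$ and consider $p$ shifted versions of the sample. Every relevant pair of blocks appears in some pair of shifted samples, and a typical pair of shifted samples is at distance $\hat O(k/p)$. A few samples may deviate much more, which is where we need Main Theorem 3.

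**Unbalanced sketches.** Suppose that Alice's string $U'$ is at distance $d$ from her reference $U$, whereas Bob's string $V'$ is at distance $t\ll d$ from $U$. We split $U$ into *safe* positions, on which all relevant optimal alignments agree, and regions whose compressed size is proportional to the number of edits they contain.

If Alice's edits form the majority in a region, she can send its contents. Otherwise, the region contains fewer than $t$ of her edits. To handle all such regions, she sketches $O(d/t)$ *hybrids*, each obtained from $U$ by applying $O(t)$ consecutive edits of hers. Every hybrid is within distance $O(t)$ of $V'$, so Bob's small sketch suffices to align it. In each region, some hybrid agrees with $U'$, and its optimal alignment solves that region.

## 3 Preliminaries

**Strings.** We write $[a..b)=\{a,\dots,b-1\}$ and $[a..b]=\{a,\dots,b\}$. Positions of a string $U$ are numbered from $0$, and $U[F]$ denotes the fragment of $U$ at an interval $F$ of positions. We set $\mathrm{rot}^r(U)=U[r..|U|)\,U[0..r)$, and we let $U^\infty$ be the two-sided infinite string with $U^\infty[i]=U[i\bmod|U|]$. All finite strings in this paper have length and alphabet size $n^{O(1)}$, and $n$ exceeds a sufficiently large constant.

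**Edit Distance and Alignments.** An *alignment* $\mathcal A:U\to V$ is a lattice path from $(0,0)$ to $(|U|,|V|)$. A step from $(x,y)$ is of one of three kinds:

- a step to $(x+1,y)$ *deletes* $U[x]$;
- a step to $(x,y+1)$ *inserts* $V[y]$;
- a step to $(x+1,y+1)$ *matches* $U[x]$ with $V[y]$ if they are equal, and *substitutes* one for the other otherwise.

Steps other than matches are *edits*, and their number is the *cost* of $\mathcal A$. The edit distance $\mathrm{ed}(U,V)$ is the minimum cost, and alignments attaining it are *optimal*. Every sub-path of an optimal alignment is optimal. Erasing all occurrences of a character from both strings does not increase their edit distance.

The *edit information* of $\mathcal A$ lists its edits, each with its starting point, its kind, and the characters involved. It takes $O(\log n)$ bits per edit and, together with $|U|$, determines the path $\mathcal A$. We report sequences of edits in this form.

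**Randomness.** An event holds *with high probability* if it fails with probability at most $n^{-\gamma}$, for a constant $\gamma$ of our choice. Different components of our sketches use independent public random bits.

A *random hash function* maps objects of polynomial description length to $[0..n^{O(1)})$, with uniform and $2n$-wise independent values. On any fixed set of at most $2n$ objects, it is injective with high probability. Conditioned on this event, the object with the smallest value is uniform in the set. This is the principle of min-wise hashing [Bro97].

**Known Tools.** We use three results as black boxes.

**Theorem 3.1** ([KS24, Theorem 1.1 and the remark following it]). *For every $1\le t\le n^{O(1)}$, there is a randomized sketch of $\hat O(t)$ bits with the following guarantee. Given the sketches of $U$ and $V$, with high probability a decoder outputs the edit information of an optimal alignment $U\to V$ if $\mathrm{ed}(U,V)\le t$, and reports that $\mathrm{ed}(U,V)>t$ otherwise. Both algorithms take polynomial time.*

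We call this the *ordinary sketch with threshold $t$*. In [KS24], strings of length at most $m$ over an alphabet of size $m^3$ are handled with error probability $1/m$. We take $m$ to be a large enough power of $n$.

**Theorem 3.2** ([RRRS13]). *If a string of length at most $n$ has at most $\delta\ell$ distinct substrings of length $\ell$ for every $\ell\ge1$, then its LZ77 factorization has $O(\delta\log n)$ phrases.*

**Theorem 3.3** ([OR07]). *For every constant $\gamma$, there is a polynomial-time computable random map from $\{0,1\}^m$ to $\ell_1$ that preserves the edit distance of any fixed pair of strings up to a factor of $2^{O(\sqrt{\log m\log\log m})}$ with probability at least $1-m^{-\gamma}$.*

As in [KS24], this embedding yields locality-sensitive fingerprints. We derive the form that we need.

**Corollary 3.4.** *There is an integer $D=\hat O(1)$ such that, for every $t\ge 1$, some polynomial-time computable random function $f$ on strings satisfies the following.*

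1. *If $\mathrm{ed}(U,V)\le t$, then $\Pr[f(U)\ne f(V)]\le 1/100$.*
2. *If $\mathrm{ed}(U,V)>Dt$, then $\Pr[f(U)=f(V)]\le n^{-3}$.*

*Proof.* Pad all strings to a common length with a new character. This does not decrease distances and at most doubles them. Next, replace each character with binary representation $b_1\cdots b_q$ by the codeword $110\,b_10\,b_20\cdots b_q0$. Distances grow by a factor of $O(\log n)$ at most. Conversely, an alignment of cost $e$ between the encoded strings matches all but $e$ codewords of the first string perfectly. These are matched to codewords, because $11$ occurs only at the start of a codeword. Hence, the padded strings are at distance at most $2e$.

Theorem 3.3 and scaling now give a map $\psi$ and a value $D_0=\hat O(1)$ such that
$$\mathrm{ed}(U,V)\le\|\psi(U)-\psi(V)\|_1\le D_0\cdot\mathrm{ed}(U,V)$$
holds with probability at least $1-n^{-4}$. Let $f(U)$ be the cell containing $\psi(U)$ in a grid of side $z=200D_0t$, shifted uniformly and independently in each coordinate. Two points at distance $\Delta$ are separated with probability at most $\Delta/z$, and they share a cell with probability at most $e^{-\Delta/z}$. Both claims follow for $D=\lceil 800D_0\ln n\rceil$. ∎

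## 4 Unbalanced Sketches for Edit Distance

Throughout this section, $U$ is a non-empty string, and intervals are intervals of positions of $U$.

### 4.1 Self-Matchings and Dense Intervals

We measure compressibility with a substitution-free variant of the self-edit distance of Cassis, Kociumaka, and Wellnitz [CKW23]. The observation that two disjoint alignments force this measure to be small, which we use in Lemmas 4.6 and 4.8, also comes from their work.

**Definition 4.1.** A *self-matching* of an interval $F$ is a strictly increasing partial function $\mu:F\to F$ such that $\mu(u)\ne u$ and $U[\mu(u)]=U[u]$ whenever $\mu(u)$ is defined. Its *cost* is the number of positions of $F$ at which it is undefined. We write $\kappa(F)$ for the minimum cost.

We have $\kappa(F)\ge 1$ for non-empty $F$. An optimal self-matching can be found in polynomial time by the dynamic program for longest common subsequences, with matches on the main diagonal forbidden.

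**Lemma 4.2.** *Let $F$ be a non-empty interval.*

1. *If $F'\subseteq F$ is an interval, then $\kappa(F')\le\kappa(F)$.*
2. *If $F$ is the union of intervals $F_1,\dots,F_m$, then $\kappa(F)\le\sum_i\kappa(F_i)$.*
3. *The string $U[F]$ can be encoded in $O(\kappa(F)\log n)$ bits.*

*Proof.* Let $\mu$ be an optimal self-matching of $F$.

For (1), by induction and symmetry it suffices to remove the last position $z$ of $F$. If $\mu(z)$ is undefined, we lose one undefined position and create at most one. If $\mu(z)$ is defined, then all values of $\mu$ are at most $\mu(z)<z$, so the cost does not change.

For (2), partition $F$ into possibly empty intervals $F_i'\subseteq F_i$, take the union of their optimal self-matchings, and apply (1).

For (3), store the endpoints of $F$, the positions outside the image of $\mu$, and the positions outside the domain of $\mu$ together with their characters. This determines $\mu$. For each $u\in F$, the sequence $u,\mu(u),\mu(\mu(u)),\dots$ is strictly monotone, so it ends at a position outside the domain. The character stored there equals $U[u]$. ∎

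For a function $w$ from positions to non-negative integers, we write $w(F)=\sum_{u\in F}w(u)$. The next definition and lemma adapt the period covers of Kociumaka, Nogler, and Wellnitz [KNW24].

**Definition 4.3.** A non-empty interval $F$ is *$w$-dense* if $\kappa(F)\le w(F)$. We write $\mathrm{Dense}(w)$ for the union of all $w$-dense intervals. The maximal intervals contained in $\mathrm{Dense}(w)$ are its *regions*.

**Lemma 4.4.** *Every region $R$ of $\mathrm{Dense}(w)$ satisfies $\kappa(R)\le 2w(R)$. Consequently, the set $\mathrm{Dense}(w)$ and the characters at its positions can be encoded in $O((1+\sum_uw(u))\log n)$ bits.*

*Proof.* The region $R$ is the union of the $w$-dense intervals that it contains. In an inclusion-minimal subfamily covering $R$, each position lies in at most two intervals. Lemma 4.2(2) thus gives $\kappa(R)\le 2w(R)$. To obtain the encoding, apply Lemma 4.2(3) to each region. ∎

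### 4.2 Hybrids and Safe Positions

Consider an alignment $\mathcal A:U\to V$. We assign each step starting at a point $(x,y)$ to the position $\min(x,|U|-1)$. The steps assigned to $u$ align $U[u]$ with a fragment of $V$, which we denote by $\mathcal A(u)$. Let $w_{\mathcal A}(u)$ be the number of edits among these steps.

For an interval $F$, let $\mathcal A(F)$ be the concatenation of the fragments $\mathcal A(u)$ for $u\in F$. The weights $w_{\mathcal A}(u)$ sum to the cost of $\mathcal A$, and
$$\mathrm{ed}(U[F],\mathcal A(F))\le w_{\mathcal A}(F)\qquad\text{and}\qquad|\mathcal A(u)|\le 1+w_{\mathcal A}(u).$$

**Definition 4.5.** Let $\mathcal B:U\to U'$ be an alignment and let $I$ be an interval. Set $H_I(u)=\mathcal B(u)$ for $u\in I$ and $H_I(u)=U[u]$ for $u\notin I$. The *hybrid* $H_I$ is the concatenation of all strings $H_I(u)$. We write $H_I(F)$ for the fragment that comes from an interval $F$.

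Each position of a hybrid is naturally a position of $U$ or of $U'$. The string $U'$ is itself the hybrid for $I=[0..|U|)$.

**Lemma 4.6.** *Consider alignments $\mathcal A:U\to V$ and $\mathcal B:U\to U'$, and let $w=w_{\mathcal A}+w_{\mathcal B}$. Call a position* safe *if it lies outside $\mathrm{Dense}(4w)$. For every hybrid $H$ and every optimal alignment $\mathcal O:H\to V$, the following hold.*

1. *If $u$ is safe, then $w(u)=0$ and $\mathcal O$ matches $H(u)$ with $\mathcal A(u)$.*
2. *For every region $R$ of $\mathrm{Dense}(4w)$, a sub-path of $\mathcal O$ is an optimal alignment $H(R)\to\mathcal A(R)$. Moreover, $\mathrm{ed}(H,V)=\sum_R\mathrm{ed}(H(R),\mathcal A(R))$.*

*Proof.* Call a position $v$ *clean* if $w(v)=0$. In this case, $H(v)$ and $\mathcal A(v)$ are single characters equal to $U[v]$. Call $v$ *respected* if it is clean and $\mathcal O$ matches $H(v)$ with $\mathcal A(v)$.

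Suppose that $u$ is not respected, and let $F\ni u$ be a maximal interval of positions that are not respected. We show that $\kappa(F)\le 4w(F)$, so that $u$ is not safe.

The positions next to $F$, if they exist, are respected. Hence, a sub-path of $\mathcal O$ aligns $H(F)$ with $\mathcal A(F)$. By optimality, its cost is at most
$$\mathrm{ed}(H(F),U[F])+\mathrm{ed}(U[F],\mathcal A(F))\le w(F).$$
For clean $v,v'\in F$, set $\mu(v)=v'$ if $\mathcal O$ matches $H(v)$ with $\mathcal A(v')$. This partial function is strictly increasing and preserves characters. It has no fixed point, because no position of $F$ is respected. If $\mu(v)$ is undefined, then one of three cases applies.

- The position $v$ is not clean. There are at most $w(F)$ such positions.
- The position $v$ is clean, and $\mathcal O$ deletes or substitutes $H(v)$. There are at most $w(F)$ such positions.
- The position $v$ is clean, and $\mathcal O$ matches $H(v)$ with a character of $\mathcal A(v')$ for some $v'\in F$ that is not clean. Since $|\mathcal A(v')|\le 2w(v')$, there are at most $2w(F)$ such positions.

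Thus, $\mu$ is a self-matching of cost at most $4w(F)$, which proves (1). Claim (2) follows by splitting $\mathcal O$ at the matches provided by (1). ∎

### 4.3 Certified Alignments

Our decoders know only some characters and some equalities between characters. As with the proxy strings of [KNW24], they use just the equalities that they can prove.

**Definition 4.7.** Suppose that we are given the lengths of several strings, the edit information of several alignments between them, and the characters at some further positions. The *evidence graph* has a vertex for each position of each string and an edge for each match of each given alignment.

A position is *known* if its connected component contains a position whose character is given, either directly or in the edit information. An alignment between two of the strings is *certified* if every position that it edits is known, and every pair that it matches either lies in one component or consists of two known positions.

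Each component consists of equal characters, so the characters at known positions can be computed. Whether a step may appear in a certified alignment depends only on the given data. A shortest-path computation therefore finds a cheapest certified alignment and its edit information in polynomial time, if one exists. The same holds if the alignment must visit a prescribed point.

As a first application, we reroute an optimal alignment through a given point. We will need this for the block in which a circular string was cut open.

**Lemma 4.8.** *For a string $U$ and an offset $o\in[0..|U|]$, there is an encoding of $O(k\log n)$ bits with the following property. Given this encoding, the edit information of an optimal alignment $\mathcal A:U\to V$, and $o'\in[0..|V|]$, a decoder either fails or outputs the edit information of an alignment $U\to V$ that visits $(o,o')$. If some such alignment has cost at most $k$, then the decoder outputs a cheapest one.*

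*Proof.* Store $|U|$ and $o$. Using Lemma 4.2(3), also store the contents of the longest intervals $[a..o)$ and $[o..b)$ with $\kappa\le 2k$. The decoder outputs a cheapest certified alignment visiting $(o,o')$ and fails if there is none.

Let $\mathcal O$ be a cheapest alignment visiting $(o,o')$, and suppose that its cost is at most $k$. Then $\mathcal A$ also has cost at most $k$. If $\mathcal A$ visits $(o,o')$, we are done, since $\mathcal A$ is certified. Otherwise, let $P$ be the last point of $\mathcal O$ before $(o,o')$ that lies on $\mathcal A$, and let $Q$ be the first such point after $(o,o')$. As $\mathcal A$ is optimal, we may assume that $\mathcal O$ follows $\mathcal A$ before $P$ and after $Q$.

Between $P$ and $Q$, the two paths share no step. Let $F$ be the interval of $U$ that they cover there. Composing the matches of $\mathcal O$ with the inverted matches of $\mathcal A$ gives a self-matching of $F$ of cost at most $2k$. By Lemma 4.2(1), we have $F\subseteq[a..b)$, so all positions of $F$ are known. Every position of $V$ between $P$ and $Q$ is either edited by $\mathcal A$ or matched by $\mathcal A$ into $F$, so it is known as well. Hence, $\mathcal O$ is certified. ∎

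### 4.4 Construction of Unbalanced Sketches

**Main Theorem 3 (restated).** *There are messages of $\hat O(c+\mathrm{ed}(U,U'))$ and $\hat O(c+\mathrm{ed}(V,V'))$ bits from which, with high probability, a decoder either obtains the edit information of an optimal alignment $U'\to V'$ or correctly reports that $\mathrm{ed}(U,V)>c$. Encoding and decoding take polynomial time.*

*Proof.* **Encoding.** Fix an optimal alignment $\mathcal B:U\to U'$ and let $d$ be its cost. Write $P(u)=w_{\mathcal B}([0..u))$. For an integer $t\ge1$, let $\mathcal I_t$ consist of the intervals
$$I_m=\{u\in[0..|U|): mt\le P(u)\text{ and }P(u+1)\le(m+2)t\}\qquad\text{for }m\in[0..\lfloor d/t\rfloor].$$
Each of them satisfies $w_{\mathcal B}(I_m)\le 2t$. Moreover, every interval $[a..b)$ with $w_{\mathcal B}([a..b))\le t$ is contained in $I_m$ for $m=\lfloor P(a)/t\rfloor$.

The message consists of

1. the lengths of $U$ and $U'$, and the edit information of $\mathcal B$;
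2. the set $\mathrm{Dense}(16w_{\mathcal B})$ and its characters;
3. for every power of two $t\le 2(c+d)$, the ordinary sketches with threshold $3t$ of $U$, of $U'$, and of the hybrids $H_I$ for $I\in\mathcal I_t$.

All ordinary sketches with the same threshold use the same random bits. By Lemma 4.4, the first two items take $O((d+1)\log n)$ bits. For each $t$, the third item takes $(d/t+3)\cdot\hat O(t)=\hat O(c+d)$ bits.

**Decoding.** With high probability, all of the polynomially many pairs of ordinary sketches are decoded correctly. We assume that this is the case.

By swapping the two messages if necessary, we may assume that $e=\mathrm{ed}(V,V')\le d$. Let $t$ be the smallest power of two with $t\ge c+e$. Both messages contain sketches with threshold $3t$. The decoder first compares $U$ with $V'$. If $\mathrm{ed}(U,V')>t$, it reports that $\mathrm{ed}(U,V)>c$, which is correct by the triangle inequality.

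Otherwise, it obtains an optimal alignment $\mathcal A:U\to V'$ of cost at most $t$. For each $I\in\mathcal I_t$, we have $\mathrm{ed}(H_I,V')\le 2t+t$, so it also obtains an optimal alignment $\mathcal A_I:H_I\to V'$. The decoder builds the evidence graph on the positions of $U$, $U'$, and $V'$ from item 2 and the alignments $\mathcal B$, $\mathcal A$, and $\mathcal A_I$. It outputs a cheapest certified alignment $U'\to V'$.

**Correctness.** We show that some optimal alignment is certified. Let $w=w_{\mathcal A}+w_{\mathcal B}$. Lemma 4.6 for the hybrid $U'$ gives
$$\mathrm{ed}(U',V')=\sum_R\mathrm{ed}(\mathcal B(R),\mathcal A(R)),$$
where $R$ ranges over the regions of $\mathrm{Dense}(4w)$. For a safe position $u$, the characters $\mathcal B(u)$ and $\mathcal A(u)$ are both adjacent to $u$ in the evidence graph, so matching them is certified. It remains to find, for each region $R$, an optimal alignment $\mathcal B(R)\to\mathcal A(R)$ all of whose steps are certified.

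Suppose first that $w_{\mathcal B}(R)\ge w_{\mathcal A}(R)$. By Lemma 4.4,
$$\kappa(R)\le 8w(R)\le16w_{\mathcal B}(R),$$
so item 2 includes all of $U[R]$. Every position of $\mathcal B(R)$ is either edited by $\mathcal B$ or matched by $\mathcal B$ into $R$, and the same holds for $\mathcal A(R)$ and $\mathcal A$. All these positions are therefore known, and any optimal alignment will do.

Now suppose that $w_{\mathcal B}(R)<w_{\mathcal A}(R)$. Then $w_{\mathcal B}(R)<t$, so $R\subseteq I$ for some $I\in\mathcal I_t$, and $H_I(R)=\mathcal B(R)$. By Lemma 4.6(2), a sub-path of $\mathcal A_I$ is an optimal alignment $\mathcal B(R)\to\mathcal A(R)$. Its steps are certified because $\mathcal A_I$ is part of the evidence. ∎

## 5 Almost Optimal Sketches for Circular Edit Distance

### 5.1 Block Sequences

A *block sequence* $\mathbf X=(X_0,\dots,X_{N-1})$ consists of non-empty strings of total length at most $n$. Indices are taken modulo $N$. For $i\in[0..N)$, the *offset* of $X_i$ is $|X_0\cdots X_{i-1}|$. The *shift* $\sigma^j\mathbf X$ has $X_{i+j}$ as its $i$th block. For sequences with equally many blocks, we set
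$$d(\mathbf X,\mathbf Y)=\sum_i\mathrm{ed}(X_i,Y_i).$$
This is a metric, and it does not change if both sequences are shifted by the same amount.

The *name* of a block $B$ is the pair $(|B|,h(B))$, where $h$ is a random hash function. With high probability, distinct blocks of two given sequences have distinct names. We then say that the names are *faithful*.

To apply results on strings, we *pack* a block sequence into the string
$$\langle\mathbf X\rangle=S_0\,\nu_0\,S_1\,X_0\,S_2\,\nu_1\,S_3\,X_1\cdots X_{N-1}\,S_{2N}.$$
Here, $\nu_i$ is a single new character that encodes $i$ and the name of $X_i$. The *separators* $S_0,S_1,\dots$ are fixed strings of length $3n+1$ whose characters are new and pairwise distinct.

**Lemma 5.1.** *If $\mathbf X$ and $\mathbf Y$ have equally many blocks, then*
$$d(\mathbf X,\mathbf Y)\le\mathrm{ed}(\langle\mathbf X\rangle,\langle\mathbf Y\rangle)\le 2d(\mathbf X,\mathbf Y).$$
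*If the names are faithful, then the edit information of any optimal alignment $\langle\mathbf X\rangle\to\langle\mathbf Y\rangle$ reveals all $i$ with $X_i\ne Y_i$. For each such $i$, it also reveals the names and offsets of both blocks and the edit information of an optimal alignment $X_i\to Y_i$.*

*Proof.* We claim that an optimal alignment matches every separator character with its unique copy in the other string. Its cost is at most $3n$, so it matches at least one character of each separator. If the claim fails, then some separator contains an unmatched character $s$ next to a matched one. By symmetry, assume that $s$ comes first.

A prefix of the path is then an optimal alignment $Ps\to Qs$, where $s$ occurs in neither $P$ nor $Q$, and its last step is an insertion or a deletion. Its cost is at least
$$1+\min(\mathrm{ed}(P,Qs),\mathrm{ed}(Ps,Q))\ge 1+\mathrm{ed}(P,Q)>\mathrm{ed}(Ps,Qs),$$
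a contradiction.

The alignment therefore aligns each $X_i$ optimally with $Y_i$. In addition, it substitutes $\nu_i$ exactly when the names of $X_i$ and $Y_i$ differ, which requires $X_i\ne Y_i$. This gives the inequalities. Such a substitution reveals $i$ and both names, and its starting point determines both offsets. ∎

### 5.2 Cutting Circular Strings into Blocks

A *cutting* of $Y$ is a block sequence $\mathbf Y$ together with a *start* $y$ such that $Y_0\cdots Y_{N-1}=\mathrm{rot}^y(Y)$. Every shift of a cutting is again a cutting, with an adjusted start.

Each $r\in[0..|Y|)$ has a unique *address* $(b,o')$ such that $o'\in[1..|Y_b|]$ and
$$r\equiv y+|Y_0\cdots Y_{b-1}|+o'\pmod{|Y|}.$$
In terms of this address,
$$\mathrm{rot}^r(Y)=Y_b[o'..|Y_b|)\;Y_{b+1}\cdots Y_{b+N-1}\;Y_b[0..o').$$

**Definition 5.2.** Let $\mathbf X$ and $\mathbf Y$ be cuttings of $X$ and $Y$. Let $(a,o)$ be the address of $0$ in $\mathbf X$, let $(b,o')$ be the address of $r$ in $\mathbf Y$, and let $j=b-a$. The cuttings are *compatible with $r$* if they have equally many blocks and
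$$\mathrm{ed}(X,\mathrm{rot}^r(Y))=\sum_{i\ne a}\mathrm{ed}(X_i,Y_{i+j})+\mathrm{ed}\big(X_a[0..o),Y_b[0..o')\big)+\mathrm{ed}\big(X_a[o..|X_a|),Y_b[o'..|Y_b|)\big).\tag{1}$$

Compatibility is preserved when either cutting is shifted. It implies that $d(\mathbf X,\sigma^j\mathbf Y)\le\mathrm{ed}(X,\mathrm{rot}^r(Y))$.

Decompositions that an optimal alignment respects are also the basis of [BK23]. We need no bound on the compressed size of a block, so a simple rule suffices. Let
$$\mathrm{Win}_\ell(X)=\{X^\infty[u..u+\ell):u\in\mathbb Z\}$$
be the set of *windows* of length $\ell$. The *$\ell$-cutting* of $X$ selects the window with the smallest value under a random hash function and cuts the circular string $X$ just before every occurrence of this window.

Call $X$ *simple* if $|\mathrm{Win}_\ell(X)|\le 200k\ell$ for every power of two $\ell\le 2n$. A simple string has at most $400km$ distinct substrings of each length $m$. By Theorem 3.2, it can be encoded in $O(k\log^2n)$ bits.

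**Lemma 5.3.** *Suppose that $\mathrm{ed}(X,\mathrm{rot}^r(Y))\le k$ and $|\mathrm{Win}_\ell(X)\cup\mathrm{Win}_\ell(Y)|>200k\ell$. Then the $\ell$-cuttings of $X$ and $Y$ are compatible with $r$ with probability at least $0.98$.*

*Proof.* Rotating $Y$ preserves its windows and moves its cuts accordingly, so we may assume that $r=0$. Fix an optimal alignment $\mathcal O:X\to Y$ and repeat it periodically to align $X^\infty$ with $Y^\infty$.

Call a length-$\ell$ fragment of either string *intact* if it is aligned, without edits, to a length-$\ell$ fragment of the other string. In each string, a single edit of $\mathcal O$ affects at most $\ell$ fragments, counted modulo the length of that string. Hence, at most $2k\ell$ windows have an occurrence that is not intact.

With probability at least $0.98$, the hash function is injective on $\mathrm{Win}_\ell(X)\cup\mathrm{Win}_\ell(Y)$ and its minimum is attained at a window $W$ all of whose occurrences are intact. Then $W$ occurs in both strings, so both cuttings select it. Moreover, $\mathcal O$ matches the starting positions $u_0<\dots<u_{N-1}$ of $W$ in $[0..|X|)$ bijectively, and in order, with the starting positions $v_0<\dots<v_{N-1}$ of $W$ in $[0..|Y|)$.

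In both strings, the address of $0$ lies in the block that begins at the last of these positions. Splitting $\mathcal O$ at the points $(u_i,v_i)$ thus gives optimal alignments of exactly the pairs of strings on the right-hand side of (1). ∎

### 5.3 Agreeing on a Shift

From now on, let $K=2Dk=\hat O(k)$, where $D$ comes from Corollary 3.4. As in [AIK08], we represent a circular object by the multiset of all its shifts.

**Lemma 5.4.** *There is a randomized rule that selects a shift of any given block sequence and has the following property. If $d(\mathbf X,\sigma^j\mathbf Y)\le k$ for some $j$, then the selected shifts of $\mathbf X$ and $\mathbf Y$ are at distance at most $K$ with probability at least $0.97$.*

*Proof.* Let $f$ be the function of Corollary 3.4 for $t=2k$. Give each $i\in[0..N)$ the *ticket* $(f(\langle\sigma^i\mathbf X\rangle),m)$, where $m$ counts the indices $i'\le i$ with the same fingerprint. The $N$ tickets are distinct. Select the shift whose ticket has the smallest value under a random hash function.

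Let $z$ be the number of indices $i$ with $f(\langle\sigma^i\mathbf X\rangle)\ne f(\langle\sigma^{i+j}\mathbf Y\rangle)$. By Lemma 5.1 and Corollary 3.4(1), we have $\mathbb E[z]\le N/100$. The two multisets of fingerprints share at least $N-z$ elements, so the symmetric difference of the two ticket sets has at most $2z$ elements. Both parties therefore select the same ticket, except with probability at most $\mathbb E[2z/N]+o(1)\le 0.02+o(1)$.

By Corollary 3.4(2), Lemma 5.1, and a union bound over $N^2$ pairs, with probability at least $1-1/n$ all shifts of $\mathbf X$ and $\mathbf Y$ with equal fingerprints are at distance at most $K$. ∎

### 5.4 Listing the Blocks That Differ

The next lemma applies the encoding of approximate periods by Clifford, Kociumaka, and Porat [CKP19] to block sequences. We follow its graph formulation in [KNW24, Section 2.1] and additionally keep track of offsets.

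**Lemma 5.5.** *A block sequence $\mathbf Y$ with $N$ blocks has an encoding of $O(K\log^2n)$ bits that reveals a divisor $g$ of $N$ such that $g$ divides every $j$ with $d(\mathbf Y,\sigma^j\mathbf Y)\le 2K$. For every multiple $j$ of $g$, the encoding allows us*

1. *to compute the offset of $Y_{i+j}$ from $i$ and the offset of $Y_i$; and*
2. *to list all $i$ with $Y_i\ne Y_{i+j}$, with the names and offsets of both blocks, provided that the names are faithful.*

*Proof.* Start with $g=N$ and $S=\varnothing$. While some $j\in[0..N)$ with $d(\mathbf Y,\sigma^j\mathbf Y)\le 2K$ is not divisible by $g$, add $j$ to $S$ and replace $g$ by $\gcd(g,j)$. Each step at least halves $g$, so $|S|\le\log_2N$.

Store $N$, the set $S$, and the total length $L$ of all blocks. For each $s\in S$ and each of the at most $2K$ indices $i$ with $Y_i\ne Y_{i+s}$, store $i$ and the names and offsets of both blocks.

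Consider the graph on $\mathbb Z_N$ with edges $\{i,i+s\}$ for $s\in S$. Its connected components are the residue classes modulo $g$. Call a class *mixed* if it contains a stored edge, and *uniform* otherwise. Edges that are not stored join equal blocks. Thus, a uniform class consists of equal blocks, and in a mixed class all names can be propagated from the endpoints of the stored edges. In particular, the lengths of all blocks in mixed classes are known.

Let $z$ be the total length of one block from each uniform class. Then $zN/g$ equals $L$ minus the total length of the blocks in mixed classes, so $z$ is known. Any $g$ consecutive blocks include exactly one block from each class, so their total length is known too. Summing such lengths modulo $L$ proves (1).

If $g$ divides $j$ and $Y_i\ne Y_{i+j}$, then $i$ and $i+j$ lie in the same mixed class. All names in this class are known. One of its offsets is stored, and (1) yields the others. This proves (2). ∎

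### 5.5 Aligning the Blocks That Differ

A *dictionary* for $\mathbf X$ and $\mathbf Y$ is a set of entries. Each entry consists of the name of a block of $\mathbf X$, the name of a block of $\mathbf Y$, and the edit information of an optimal alignment between these two blocks.

**Lemma 5.6.** *There is a randomized encoding of block sequences in $\hat O(k)$ bits with the following properties.*

1. *From the encodings of $\mathbf X$ and $\mathbf Y$ with equally many blocks, a decoder outputs a dictionary with high probability.*
2. *If $d(\mathbf X,\mathbf Y)\le K$ and $d(\mathbf X,\sigma^{j^*}\mathbf Y)\le K$ for a fixed $j^*$, then, with probability at least $0.95$, this dictionary has an entry for every pair $(X_i,Y_{i+j^*})$ of distinct blocks.*

*Proof.* Set
$$\Lambda=\lceil\log_2n\rceil+1,\qquad T=4K\Lambda,\qquad\lambda=\lceil4\ln(100n)\rceil,\qquad M=200\lambda T.$$
For $\tau\ge 0$, define $J_{\mathbf X}(\tau)=\{j\in\mathbb Z_N:d(\mathbf X,\sigma^j\mathbf X)\le\tau\}$.

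**Encoding.** We perform the following steps for each power of two $p\le 2n$.

1. Let $\rho=\min(1,\lambda/p)$ and $c=\lceil200\rho K\rceil$. Using public randomness, sample a set $B$ that contains each index independently with probability $\rho$.
2. For each shift $j$, let $U_j$ be the packed string of the sequence $(X_{\beta+j})_{\beta\in B\cap[0..N)}$.
3. Sort $J_{\mathbf X}(T)$ by the value $d(\mathbf X,\sigma^j\mathbf X)$. Let $L_{\mathbf X}$ consist of its first $p$ elements, or of all elements if there are fewer.
4. If $\sum_{j\in L_{\mathbf X}}\mathrm{ed}(U_0,U_j)>M$, send nothing for this $p$. Otherwise, for each distinct string $U_j$ with $j\in L_{\mathbf X}$, send the message of Main Theorem 3 for the pair $(U_0,U_j)$ and the parameter $c$.

All messages for the same $p$ use the same random bits. At most $\min(p,M+1)$ messages are sent in step 4. The sum of $c+\mathrm{ed}(U_0,U_j)$ over these messages is therefore at most
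$$200\rho Kp+(M+1)+M\le200\lambda K+2M+1=\tilde O(K).$$
Hence, the encoding has $\hat O(k)$ bits.

**Decoding.** Write $V_j$ for the strings derived from $\mathbf Y$. For each $p$, decode every pair consisting of one message from each party. Whenever this yields an optimal alignment $U_j\to V_{j'}$, extract entries for all pairs of differing blocks using Lemma 5.1. Claim (1) follows from Main Theorem 3 and a union bound.

**The choice of $p$.** We turn to (2). The triangle inequality gives, for every $j$,
$$d(\mathbf Y,\sigma^{j+j^*}\mathbf Y)\le d(\mathbf Y,\mathbf X)+d(\mathbf X,\sigma^j\mathbf X)+d(\sigma^j\mathbf X,\sigma^{j+j^*}\mathbf Y)\le d(\mathbf X,\sigma^j\mathbf X)+2K.$$
Similarly, $d(\mathbf X,\sigma^j\mathbf X)\le d(\mathbf Y,\sigma^j\mathbf Y)+2K$. Thus, for every $\tau\ge0$,
$$J_{\mathbf X}(\tau)+j^*\subseteq J_{\mathbf Y}(\tau+2K)\subseteq J_{\mathbf X}(\tau+4K).\tag{2}$$

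We use a standard ball-growing argument. The sets $J_{\mathbf X}(0)\subseteq J_{\mathbf X}(4K)\subseteq\dots\subseteq J_{\mathbf X}(T)$ have between $1$ and $n$ elements, so they cannot more than double in each of the $\Lambda$ steps. Fix $\tau\le T-4K$ with $|J_{\mathbf X}(\tau+4K)|\le2|J_{\mathbf X}(\tau)|$. Let $p$ be the smallest power of two with $p\ge|J_{\mathbf X}(\tau+4K)|$, and write $J=J_{\mathbf X}(\tau)$.

Both $J$ and $J_{\mathbf Y}(\tau+2K)$ are initial segments of the respective sorted lists. By (2), both have at most $p$ elements. Therefore,
$$|J|\ge p/4,\qquad J\subseteq L_{\mathbf X},\qquad J+j^*\subseteq L_{\mathbf Y}.\tag{3}$$
None of these objects depends on $B$.

**The good event.** For this $p$, each of the following four conditions fails with probability at most $1/100$.

- *We have $\mathrm{ed}(U_0,V_0)\le c$.* By Lemma 5.1, the expected distance is at most $2\rho K$, so Markov's inequality applies.
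- *The sum in step 4 for $\mathbf X$ is at most $M$.* Its expectation is at most $p\cdot2\rho T\le2\lambda T$, so Markov's inequality applies again.
- *The sum in step 4 for $\mathbf Y$ is at most $M$.* The argument is the same.
- *For every $i\in\mathbb Z_N$, the set $i-J$ meets $B$.* This is certain if $\rho=1$. Otherwise, by (3), it fails with probability at most $n(1-\lambda/p)^{p/4}\le ne^{-\lambda/4}$.

With probability at least $0.95$, all four conditions hold, the names are faithful, and all messages are decoded correctly.

Given $i$ with $X_i\ne Y_{i+j^*}$, choose $j\in J$ with $\beta=i-j\in B$. By (3), messages for $U_j$ and $V_{j+j^*}$ were sent. Since $\mathrm{ed}(U_0,V_0)\le c$, they yield an optimal alignment of these two strings. The blocks that correspond to $\beta$ in them are $X_i$ and $Y_{i+j^*}$, so the required entry is extracted. ∎

### 5.6 The Sketching Complexity of Circular Edit Distance

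**Main Theorem 1 (restated).** *Circular Edit Distance admits sketches of $\hat O(k)$ bits with success probability at least $1-1/n$ and polynomial-time encoding and decoding.*

*Proof.* **Encoding.** The sketch of $X$ contains $|X|$. If $X$ is simple, it also contains the LZ77 factorization of $X$. In any case, for each power of two $\ell\le2n$, it contains the results of $\lceil2\log_2n\rceil$ independent *rounds*.

In one round, we compute the $\ell$-cutting of $X$ and shift it according to Lemma 5.4. For the resulting cutting $\mathbf X$, we store

1. the number of blocks, the start, the address $(a,o)$ of $0$, and the length and offset of $X_a$;
2. the ordinary sketch of $\langle\mathbf X\rangle$ with threshold $2K$;
3. the encoding of Lemma 5.5;
4. the encoding of Lemma 5.6;
5. the encoding of Lemma 4.8 for $X_a$ and $o$.

There are $O(\log^2n)$ rounds, and each takes $\hat O(k)$ bits.

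**Decoding one round.** Fix $r\in[0..|Y|)$. A round either fails or proposes an alignment $X\to\mathrm{rot}^r(Y)$. It fails immediately if the numbers of blocks differ or if item 2 reports a distance above $2K$.

Otherwise, write $\xi_i$ and $\eta_i$ for the offsets of $X_i$ and $Y_i$. By Lemma 5.1, item 2 reveals the set $\Delta=\{i:X_i\ne Y_i\}$, with the corresponding names and offsets. Names include lengths, so we can compute $\eta_i-\xi_i$ for every $i\in[0..N)$.

Let $g$ be the divisor given by item 3 for $\mathbf Y$, and consider any multiple $j\in[0..N)$ of $g$. If $X_i\ne Y_{i+j}$, then $i\in\Delta$ or $Y_i\ne Y_{i+j}$. We can list all indices that satisfy one of the two latter conditions. For each of them, we know the names of $X_i$, $Y_i$, and $Y_{i+j}$, because a block whose name is not listed equals $Y_i$. We also know $\xi_i$ or $\eta_i$, and hence all of $\xi_i$, $\eta_i$, and $\eta_{i+j}$ by Lemma 5.5(1). We thus obtain the set
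$$\Delta_j=\{i:X_i\ne Y_{i+j}\}$$
with the names and offsets of the blocks involved.

In the same way, $\xi_a$ yields $\eta_{a+j}$. The length of $Y_{a+j}$ is known from its name if $a\in\Delta_j$, and it equals $|X_a|$ otherwise. We can therefore test whether $r$ has an address of the form $(a+j,o')$. At most one $j$ passes this test, and the round fails if none does.

For that $j$, we look up an optimal alignment $X_i\to Y_{i+j}$ for each $i\in\Delta_j$ in the dictionary obtained from item 4. The round fails if an entry is missing. For $i\notin\Delta_j$, we use the alignment without edits. Finally, we use item 5 and Lemma 4.8 to replace the alignment $X_a\to Y_{a+j}$ by one that visits $(o,o')$. The round fails if that step fails.

Splitting the latter alignment at $(o,o')$ and concatenating all pieces in cyclic order gives an alignment $X\to\mathrm{rot}^r(Y)$. We know the offsets of all blocks in which it makes edits, so we can compute its edit information. This is the proposal of the round.

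**The output.** If both strings are simple, the decoder recovers them and solves the problem directly. Otherwise, for each $r$, it takes a cheapest proposal over all rounds and reports it if its cost is at most $k$. All steps take polynomial time.

**Correctness.** With high probability, in all rounds the names are faithful, the ordinary sketches are decoded correctly, and item 4 yields a dictionary whenever it is used. Then every proposal describes a genuine alignment, so the decoder never underestimates a distance.

Now suppose that $\mathrm{ed}(X,\mathrm{rot}^r(Y))\le k$ and that one of the strings is not simple. Then some power of two $\ell\le2n$ satisfies the assumption of Lemma 5.3. Consider a round for this $\ell$.

- With probability at least $0.98$, the cuttings are compatible with $r$.
- Given this, Lemma 5.4 ensures $d(\mathbf X,\mathbf Y)\le K$ with probability at least $0.97$. Let $j^*$ be the shift from Definition 5.2 for the shifted cuttings, so that $d(\mathbf X,\sigma^{j^*}\mathbf Y)\le k\le K$.
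- Given both events, the dictionary covers $\Delta_{j^*}$ with probability at least $0.95$, by Lemma 5.6.

With probability at least $0.8$, these three events and the high-probability events of the round all hold. In that case, $\mathrm{ed}(\langle\mathbf X\rangle,\langle\mathbf Y\rangle)\le2K$ by Lemma 5.1. Moreover, $d(\mathbf Y,\sigma^{j^*}\mathbf Y)\le K+k\le2K$, so $g$ divides $j^*$, and the decoder finds $j^*$.

The last two terms of (1) add up to the minimum cost of an alignment $X_a\to Y_{a+j^*}$ that visits $(o,o')$. This cost is at most $k$, so Lemma 4.8 attains it. By (1), the proposal is optimal.

The probability that no round makes an optimal proposal for $r$ is at most $0.2^{2\log_2n}\le n^{-4}$. A union bound over all $r$ completes the proof. ∎

**Main Theorem 2 (restated).** *For $1\le k\le n/4$, sketches that report all rotations within distance $k$ need $\Omega(k\log(n/k))$ bits, even for binary strings. Sketches that report only the cyclic edit distance need $\Omega(k)$ bits.*

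*Proof.* Let $X=\mathtt{10}^{n-1}$, and let $Y\in\{\mathtt0,\mathtt1\}^n$ contain exactly $k+1$ ones. If $Y[r]=\mathtt1$, then $k$ substitutions transform $X$ into $\mathrm{rot}^r(Y)$.

Conversely, in an alignment $X\to\mathrm{rot}^r(Y)$ of cost at most $k$, every edit has to increase the number of ones. Hence, there are no deletions and, as the lengths are equal, no insertions. The first character of $X$ is therefore matched with $Y[r]$, so $Y[r]=\mathtt1$.

The set of reported rotations thus determines $Y$. For some fixed choice of the random bits, the output is correct for at least two thirds of the $\binom n{k+1}\ge(n/k)^k$ strings $Y$. These strings have distinct sketches, which proves the first claim.

For the second claim, we reduce from the indexing problem, in which Alice holds $z\in\{0,1\}^k$, Bob holds $i\in[0..k)$, and Bob has to learn $z_i$. Its one-way communication complexity is $\Omega(k)$ [KNR99]. Alice forms the length-$k$ string $X$ with $X[u]=(u,z_u)$. Bob forms the length-$k$ string $Y$ with $Y[i]=(i,1)$ and a new character at all other positions. The cyclic edit distance is $k-1$ if $z_i=1$ and $k$ otherwise. Bob can therefore learn $z_i$ from the sketch of $X$. ∎
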